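# Persistent Oscillatory Instability of Solitary Waves in a Discrete Nonlinear Dirac Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the centered-difference Gross–Neveu lattice of Cuevas-Maraver, Kevrekidis and Saxena. Their computations left open whether the oscillatory instability of its solitary waves stops at a critical frequency $\Lambda_c<1$ when the lattice spacing tends to zero. We prove that it does not. For every $\Lambda$ close to 1, the site-centered and bond-centered waves have an unstable quartet whose growth rate has a positive continuum limit. This limit is asymptotic to $C_*\beta^{-1}e^{-2\sqrt2\pi/\beta}$, with $\beta=\sqrt{1-\Lambda^2}$ and $C_*>0$. The instability is not confined to fine lattices: for any $\epsilon_1>\sqrt2$ and $\Lambda$ close enough to 1, it occurs at all but finitely many couplings $\epsilon\ge\epsilon_1$. For this mode the threshold $\sqrt2$ is sharp. We also construct both waves at large coupling for every $0<\Lambda<1$ and identify the limit of their non-real spectrum.

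## I. Introduction

The massive Gross–Neveu model is a standard testing ground for the stability theory of the nonlinear Dirac equation. Evans function computations [2] and simulations [3] indicate that its solitary waves are stable. Near the non-relativistic limit $\Lambda\to1$, spectral stability was proved by Boussaïd and Comech for nonlinearity exponents $1<k\le2$ [4]. The cubic case $k=1$ was settled recently by Boussaïd, Comech, Lührmann and McNulty [5].

The lattice version introduced in [1] behaves differently. There, two- and three-site excitations were continued numerically from the anti-continuum limit to bond-centered and site-centered approximations of the continuum wave. Both develop a complex quartet from an eigenfrequency near $2\Lambda$, called mode B. For $\Lambda$ below about $0.63$ its growth rate appears to persist as the coupling grows. For larger $\Lambda$ it breaks into finite-size bubbles. The authors asked whether, on the infinite lattice and in the continuum limit, the instability ends at some $\Lambda_c<1$ or fades only asymptotically.

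Spurious eigenvalues of discretized Dirac operators are discussed in the review [6]. For a related model, Jacobs and Khare [7] attributed them to fermion doubling, identified the continuum operator governing the edge of the Brillouin zone, and computed its spectrum numerically. We use the analogous operator. To our knowledge, neither its role in the limit nor its instability has been proved before.

In the present work we answer the question of [1] and extend the answer to finite coupling. The growth rate turns out to be smaller than every power of $1-\Lambda$, which explains why it is hard to resolve numerically. The mechanism is the known one of an embedded eigenvalue of negative Krein signature [8]. The difficulty is to show that its coupling to radiation does not vanish. We do this by matching near a complex singularity, following Kruskal and Segur [9], and by relating the resulting Stokes constant to a divergent series, as in [10]. The divergence is proved by an elementary induction.

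Section II introduces the model and states the results. Section III constructs the waves and treats spectral convergence. Section IV locates mode B, and Section V determines its growth rate in the continuum limit. Section VI treats finite coupling, and Section VII concludes.

## II. Model and Theoretical Setup

We consider the cubic model of [1], with unit mass and unit nonlinear coefficient, on the infinite lattice:

$$i\dot\Psi_n=J(D_h\Psi)_n+(1-\Psi_n^*\sigma_3\Psi_n)\sigma_3\Psi_n,\qquad (D_h\Psi)_n=\frac{\Psi_{n+1}-\Psi_{n-1}}{2h}.\tag{1}$$

Here $\Psi_n\in\mathbb C^2$, the $\sigma_j$ are the Pauli matrices, $J=i\sigma_2$, and the coupling is $\epsilon=1/(2h)$. A solitary wave is a solution $e^{-i\Lambda t}\phi_n$ with $\phi=(u,v)^T$ real and square summable. It is *site-centered* if $\phi_{-n}=\sigma_3\phi_n$, and then we put $x_n=hn$. It is *bond-centered* if $\phi_{1-n}=\sigma_3\phi_n$, and then we put $x_n=h(n-\frac12)$.

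The continuum profile [11] is

$$u=\frac{\sqrt{2(1-\Lambda)}\,\operatorname{sech}\beta x}{1-\mu\tanh^2\beta x},\qquad v=\sqrt\mu\,u\tanh\beta x,\qquad \beta=\sqrt{1-\Lambda^2},\quad\mu=\frac{1-\Lambda}{1+\Lambda}.\tag{2}$$

Set $S=u^2-v^2$, $\rho=u^2+v^2$, $M=1-S$ and $T=2\Lambda uv/S$. For the continuum profile, $0<S<2$ and

$$u'=-(\Lambda+M)v,\quad v'=(\Lambda-M)u,\quad S'=-2TS,\quad T'=\Lambda\rho=S-\tfrac12S^2.\tag{3}$$

Substituting $\Psi=e^{-i\Lambda t}(\phi+fe^{-i\omega t}+\bar ge^{i\bar\omega t})$ and linearizing gives

$$(H-\Lambda-\omega)f=\chi r,\qquad (H-\Lambda+\omega)g=\chi r,\qquad r=\chi^T(f+g).\tag{4}$$

We need three versions of (4):

- The **lattice problem** has $H=JD_h+M\sigma_3$ and $\chi=\sigma_3\phi$.
- The **physical problem** has $H=J\partial_x+M\sigma_3$ and $\chi=\sigma_3\phi$.
- The **doubler problem** has $H=J\partial_x+M\sigma_3$ and $\chi=\phi$.

The last one arises because $\Pi=(-1)^n\sigma_3$ commutes with the lattice operator $H$ and turns $\sigma_3\phi\phi^T\sigma_3$ into $\phi\phi^T$. An eigenfrequency is a value of $\omega$ for which (4) has a nonzero square-integrable solution. Eigenfrequencies are symmetric about both axes. One with nonzero real and imaginary parts is an *oscillatory instability*.

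**Theorem 1.** *Let $0<\Lambda<1$. For large $\epsilon$ there are site-centered and bond-centered waves with $\sup_n|\phi_n-\phi(x_n)|=O(h^2)$. For either family, a non-real number is a limit of lattice eigenfrequencies as $\epsilon\to\infty$ if and only if it is an eigenfrequency of the physical or the doubler problem.*

**Theorem 2.** *There are $\Lambda_*<1$ and $C_*>0$ such that, for every $\Lambda\in(\Lambda_*,1)$, the doubler problem has an eigenfrequency $\omega_0$ with $\operatorname{Im}\omega_0>0$. As $\Lambda\to1$,*

$$\operatorname{Re}\omega_0=2\Lambda+\big(\tfrac2{15}+o(1)\big)\beta^4,\qquad \operatorname{Im}\omega_0=\frac{C_*+o(1)}{\beta}\,e^{-2\sqrt2\pi/\beta}.\tag{5}$$

*Hence both lattice waves are oscillatorily unstable for all large $\epsilon$, with an eigenfrequency tending to $\omega_0$.*

**Theorem 3.** *Let $\epsilon_1>\sqrt2$. There is $\Lambda_1<1$ such that, for every $\Lambda\in(\Lambda_1,1)$, both families extend analytically to all $\epsilon\ge\epsilon_1$, and each is oscillatorily unstable for all but finitely many such $\epsilon$. For fixed $\epsilon<\sqrt2$ and $\Lambda$ close to 1, both waves exist and have no non-real eigenfrequency with $|\omega-2\Lambda|\le\beta^2/16$.*

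We repeatedly use Levinson's theorem [12, Ch. 3]. If $\mathcal A$ has distinct eigenvalues $\lambda$ with eigenvectors $e_\lambda$, and $\mathcal V$ is integrable at $+\infty$, then $Y'=(\mathcal A+\mathcal V)Y$ has a basis of solutions $e^{\lambda x}(e_\lambda+o(1))$.

## III. Solitary Waves and Their Spectra Near the Continuum Limit

On a grid $X_n$ of spacing $\delta$, put $\|Y\|^2=\delta\sum|Y_n|^2$ and $\|Y\|_*=\|Y\|+\|D_\delta Y\|$. The linear interpolants of the even and of the odd subsequence have $H^1$ norms $\lesssim\|Y\|_*$. In particular $\sup|Y_n|\lesssim\|Y\|_*$.

**Lemma 1.** *Let $\delta_j\to0$ and $L_j=\mathcal JD_{\delta_j}+W_j$, with $\mathcal J$ a constant invertible matrix. Suppose that $\sup_n|W_j(n)-W(X_n)|\to0$, where $W$ is continuous and tends to $W_\infty$ at $\pm\infty$. Suppose also that $iq\mathcal J+W_\infty$ is invertible for all real $q$. If $\|Y_j\|=1$ and $\|L_jY_j\|\to0$, then along a subsequence*

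$$Y_j(n)-Y^+(X_n)-(-1)^nY^-(X_n)\to0$$

*locally uniformly. Here $Y^\pm\in H^1$ are not both zero, and $(\pm\mathcal J\partial+W)Y^\pm=0$.*

*Proof.* The norms $\|Y_j\|_*$ are bounded. So a subsequence of the two interpolants converges weakly in $H^1$ and locally uniformly, to $Y^e$ and $Y^o$. The limits satisfy $\mathcal J(Y^o)'+WY^e=0$ and $\mathcal J(Y^e)'+WY^o=0$. Put $Y^\pm=(Y^e\pm Y^o)/2$.

If both vanish, then $\|(W_j-W_\infty)Y_j\|\to0$. The operator $\mathcal JD_\delta+W_\infty$ has a uniformly bounded inverse, by its Fourier symbol. Thus $\|Y_j\|\to0$, a contradiction. ∎

In our applications $L_j$ is a compact perturbation of an invertible constant-coefficient operator. Hence, if the limit equations have no nonzero solution in the relevant symmetry class, $L_j^{-1}$ is uniformly bounded on that class.

**Lemma 2.** *For $0<\Lambda<1$, the kernel of $H-\Lambda-2\chi\chi^T$ is spanned by $\phi'$ in the physical case and is trivial in the doubler case.*

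*Proof.* In both cases the solutions decaying at $+\infty$ form a line, and they are $O(e^{-\beta x})$. Translation invariance settles the physical case.

In the doubler case, let $Y$ be a real kernel element, and set $r=\phi^TY$ and $K=uY_2-vY_1$. From (3),

$$K'=2\rho r,\qquad (r/\rho)'=-2MSK/\rho^2.$$

Thus $K=O(e^{-4\beta|x|})$ and $\mathcal DK=0$, where $\mathcal DK=(K'/\rho^2)'+4MSK/\rho^2$.

The function $K_0=S^2(24-16S+3S^2)$ is positive, and (3) gives $K_0'/\rho^2=-96\Lambda^2T$. Therefore

$$\mathcal DK_0=\frac{4S^3}{\rho^2}\Big[(1-S)(24-16S+3S^2)-3(2-S)^3\Big]=-\frac{4S^4(4-S)}{\rho^2}<0.$$

The bounded function $z=K/K_0$ satisfies $(K_0^2z'/\rho^2)'=-(K_0\mathcal DK_0)z$, and $K_0^2z'/\rho^2\to0$ at $\pm\infty$. Multiplying by $z$ and integrating gives $z=0$. Hence $K=r=0$ and $Y=0$. ∎

Now rescale by $X=\beta x$, $\delta=\beta h$, $u=\beta U$, $v=\beta^2V$, and put $\Phi=(U,V)^T$ and $s=U^2-\beta^2V^2$. The stationary equation becomes

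$$D_\delta V+\Big(\frac1{1+\Lambda}-s\Big)U=0,\qquad -D_\delta U-(1+\Lambda-\beta^2s)V=0.\tag{6}$$

The rescaled continuum profile $\Phi_\beta$ is smooth up to $\beta=0$, where $U_0=\operatorname{sech}X$ and $V_0=-U_0'/2$.

**Proposition 3.** *Both waves exist in each of the following regimes:*

*(a) $\Lambda$ is fixed and $h$ is small;*

*(b) $h\le h_1$, with any fixed $h_1$, and $\beta$ is small.*

*Uniformly in each regime, $\|\Phi-\Phi_\beta\|_*\lesssim\delta^2$ and $|\Phi_n|\lesssim e^{-\eta|X_n|}$ for some $\eta>0$. The waves are locally unique. They are real-analytic in $\epsilon$, with values in an exponentially weighted space.*

*Proof.* At $\beta=0$, both limit linearizations reduce to $-\partial^2+1-6\operatorname{sech}^2X$, whose kernel is spanned by the odd function $U_0'$. Together with Lemma 2, this shows that the physical linearization is invertible on the class ($U$ even, $V$ odd) for every $0\le\beta<1$.

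Expanding $D_\delta$ in powers of $\delta^2$, we can therefore solve (6) on the line to fourth order. This gives $\Phi^a=\Phi_\beta+\delta^2\Phi^{(1)}+\delta^4\Phi^{(2)}$, with smooth, exponentially decaying terms. The residual and its $X$-derivative are $O(\delta^6)$ and decay exponentially.

Let $L$ be the lattice linearization at $\Phi^a$, restricted to the chosen symmetry class. It is self-adjoint. Lemmas 1 and 2 give $\|L^{-1}\|\lesssim1$ in regime (a). The same bound holds for the site-centered class in regime (b), since there both $Y^+$ and $Y^-$ have an even first component.

For the bond-centered class in regime (b), one limit kernel element survives. It corresponds to $e=\Pi(\Phi^a)'$. We have $L(\Phi^a)'=O(\delta^6)$ on the full space, and $\Pi L\Pi=L-4\beta^2UV\sigma_1$. Hence $Le=O(\beta^2)$ and

$$\beta^{-2}\langle e,Le\rangle\to-8\int U_0V_0U_0'V_0'\,dX=\frac23\int(U_0')^4\,dX>0.$$

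By Lemma 1, the compression of $L$ to $e^\perp$ is uniformly invertible. The Schur complement is $\langle e,Le\rangle+O(\beta^4)$, so $\|L^{-1}\|\lesssim\beta^{-2}$.

In all cases the contraction principle gives a solution within $O(\delta^4)$ of $\Phi^a$. It is unique in a $\|\cdot\|_*$-ball of radius $c$ in regime (a) and $c\beta^2$ in regime (b), and its linearization is invertible.

For the decay, move the terms containing $s$ in (6) to the right side. Conjugating the remaining operator by $\min(\cosh\eta X,N)$ changes it by $O(\eta)$, so it stays invertible for small $\eta$. Since $s$ is uniformly small for large $|X|$, the weighted norm of $\Phi$ is bounded independently of $N$.

On the space with weight $e^{\eta|X|/2}$, the linearization is injective and Fredholm of index zero. The analytic implicit function theorem completes the proof. ∎

*Proof of Theorem 1.* Existence is Proposition 3(a). Write (4) as $\mathcal L(f,g)=\omega(f,g)$. In all three versions, $\mathcal L$ is a bounded, relatively compact perturbation of a self-adjoint operator. Its non-real spectrum therefore consists of isolated eigenvalues.

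In Lemma 1, the plus equation is the physical problem. The minus equation is the doubler problem conjugated by $\sigma_3$. This proves the "only if" statement.

Conversely, surround a non-real eigenfrequency $\omega_*$ by a small circle that avoids both limiting spectra. By Lemma 1, the lattice resolvent is uniformly bounded on that circle. If the circle enclosed no lattice eigenfrequency, the maximum principle would give the same bound at $\omega_*$. But the sampled eigenfunction, multiplied by $\Pi$ in the doubler case, has residual tending to zero. ∎

## IV. Mode B Near the Non-Relativistic Limit

In this section $h=0$ denotes the doubler problem, and $\Delta$ is the disc $|\omega-2\Lambda|\le\beta^2/16$. Norms refer to the variable $x$ unless stated otherwise.

**Proposition 4.** *Fix $h_1<1/\sqrt8$. For small $\beta$ and $0\le h\le h_1$ there is a number*

$$\omega_h=2\Lambda+\big(\tfrac2{15}+o(1)\big)\beta^4,\qquad\operatorname{Im}\omega_h\ge0,$$

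*such that a point $\omega\in\Delta$ with $\operatorname{Im}\omega>0$ is an eigenfrequency if and only if $\omega=\omega_h$. Along either lattice family, $\omega_h$ is real-analytic in $\epsilon$.*

*Proof.* Put $R(E)=\chi^T(H-E)^{-1}\chi$. For non-real $\omega$, problem (4) is equivalent to

$$r=[R(\Lambda+\omega)+R(\Lambda-\omega)]\,r.$$

*The open channel, $E=\Lambda+\omega$.* Let $H^0=H+S\sigma_3$ be the free operator. Then $(H^0-E)^{-1}=(H^0+E)(1-E^2-D_h^2)^{-1}$. On each sublattice, with measure $2h$, the last factor has kernel

$$\frac{ih}{\sin2\xi h}\,e^{i\xi|x-x'|},\qquad \frac{\sin\xi h}{h}=\sqrt{E^2-1}.$$

For $h=0$ the kernel is $ie^{i\xi|x-x'|}/(2\xi)$. Since $\sqrt8\,h_1<1$, the kernel of $(H^0-E)^{-1}$ continues analytically from $\operatorname{Im}E>0$ to $|E-3\Lambda|\le\beta^2/4$. There it is $O(e^{C\beta^2|x-x'|})$.

With $\varpi=\beta e^{-\eta\beta|x|}$, the operator $\varpi(H^0-E)^{-1}\varpi$ therefore has Hilbert–Schmidt norm $O(\beta)$. Because $|\chi|\lesssim\varpi$ and $|S|\lesssim\varpi^2$, a Neumann series shows that $\varpi(H-E)^{-1}\varpi$ and $R(E)$ are also analytic and $O(\beta)$.

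*The closed channel, $E=\Lambda-\omega=-\Lambda-\beta^2\zeta$.* With $g=(\beta Y_1,Y_2)$, the equation $(H-E)g=\chi r$ reads

$$D_\delta Y_2+(1+\Lambda+\beta^2\zeta-\beta^2s)Y_1=Ur,\qquad -D_\delta Y_1-\Big(\frac1{1+\Lambda}-\zeta-s\Big)Y_2=\pm Vr.\tag{7}$$

As $\beta\to0$, both homogeneous limit problems become $-Y_2''+Y_2-2\operatorname{sech}^2X\,Y_2=2\zeta Y_2$. For $|\zeta|\le\frac14$ the only eigenvalue is $\zeta=0$, with eigenfunction $\operatorname{sech}X$. By Lemma 1, or by regular perturbation theory if $h=0$, system (7) is uniformly invertible on $|\zeta|=\frac14$. On this circle,

$$\|g\|\lesssim\|r\|,\qquad \sup|g|\lesssim\beta^{1/2}\|r\|,\qquad \|\chi^Tg\|\lesssim\beta^2\|r\|.\tag{8}$$

Since $H$ anticommutes with $\sigma_1$, the vector $\sigma_1\phi$ is an eigenvector with eigenvalue $-\Lambda$. On the lattice, so is $\Pi\sigma_1\phi$.

There is no other spectrum inside the circle. For $h=0$ this again follows from regular perturbation theory. For $h>0$, Lemma 1 shows that all enclosed eigenvalues have $\zeta\to0$. If their total multiplicity exceeded two, their spectral subspace would contain a normalized vector with $Y_2=0$ at $n=0,1$. Lemma 1 would then give multiples of $\operatorname{sech}X$ that vanish at $0$ but are not both zero, which is impossible.

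Let $P=2uv$ if $h=0$, and $P=2(-1)^nuv$ if $h>0$. On the lattice, $\chi^T\sigma_1\phi=0$ and $\chi^T\Pi\sigma_1\phi=P$. For $h=0$ we have $\chi^T\sigma_1\phi=P$. In both cases the pole of $R$ has rank one:

$$R(\Lambda-\omega)=\frac{P\langle P,\cdot\rangle}{N(\omega-2\Lambda)}+R_c(\omega).$$

Here $N=\|\phi\|^2$ if $h=0$. If $h>0$, $N$ is the squared norm of the part of $\Pi\sigma_1\phi$ orthogonal to $\sigma_1\phi$. Proposition 3 gives

$$N=(2+o(1))\beta,\qquad\|P\|^2=\big(\tfrac4{15}+o(1)\big)\beta^5.$$

Cauchy's formula on $|\zeta|=\frac14$ removes the pole. Thus the regular part of the resolvent satisfies (8) for $|\zeta|\le\frac18$, and $R_c=O(\beta^2)$.

*Reduction.* The operator $B(\omega)=R(\Lambda+\omega)+R_c(\omega)$ is $O(\beta)$. The eigenvalue condition becomes

$$\omega=G(\omega):=2\Lambda+N^{-1}\langle P,(1-B(\omega))^{-1}P\rangle.\tag{9}$$

We have $G-2\Lambda=(\frac2{15}+o(1))\beta^4$ for $|\zeta|\le\frac18$, so $G'=O(\beta^2)$ on $\Delta$. Hence $G$ has a unique fixed point $\omega_h$ in $\Delta$.

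For real $\omega$ we have $\operatorname{Im}B(\omega)\ge0$, because $R_c$ is self-adjoint and $R(\Lambda+\omega)$ is a boundary value from the upper half-plane. With $r=(1-B)^{-1}P$, this gives $N\operatorname{Im}G=\operatorname{Im}\langle r,Br\rangle\ge0$. Therefore

$$\operatorname{Im}\omega_h=\operatorname{Im}G(\operatorname{Re}\omega_h)+O(\beta^2)|\operatorname{Im}\omega_h|$$

is nonnegative.

Finally, $G$ is jointly analytic in $(\omega,\epsilon)$. The profile is analytic in a weighted space, the weight absorbs the growth of the explicit free kernel, and $-\Lambda$ is an isolated eigenvalue of constant multiplicity. The implicit function theorem gives the analyticity of $\omega_h$. ∎

## V. The Growth Rate in the Continuum Limit

Here $h=0$ and $\omega=\omega_0$. Put $E_\pm=\Lambda\pm\omega_0$ and

$$\xi=\sqrt{E_+^2-1}=\sqrt8+O(\beta^2),\qquad \kappa=\sqrt{1-E_-^2}=\beta+O(\beta^3).$$

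Then $0\le\operatorname{Im}\xi\lesssim\beta^4$.

Take $r=(1-B)^{-1}P$, so that $\|r\|\lesssim\beta^{5/2}$. Define $F=(f,g)$ by applying the two resolvents to $\phi r$, using the outgoing one for $f$. Then $F$ solves (4). By (9), the pole part of $g$ is exactly $\sigma_1\phi$. Also $\sup|f|\lesssim\|Sf\|_{L^1}+\|\phi r\|_{L^1}$. Hence

$$\|g-\sigma_1\phi\|\lesssim\beta^{5/2},\qquad \sup|g-\sigma_1\phi|+\sup|f|\lesssim\beta^3.\tag{10}$$

Since $r$ is odd,

$$F(-x)=-\Sigma F(x),\qquad\Sigma=\operatorname{diag}(\sigma_3,\sigma_3).\tag{11}$$

The coefficients of (4) have period $i\pi/\beta$. They are holomorphic in the union of the strip $|\operatorname{Im}x|<\pi/2\beta$ and the half-plane $\operatorname{Re}x>1$. At $x=i\pi/2\beta+y$ they converge, as $\beta\to0$, to those of the *inner problem*. This is (4) with $\Lambda=1$, $\omega=2$ and

$$u=\frac{-iy}{y^2-\frac14},\qquad v=\frac{-i}{2(y^2-\frac14)},\qquad S=\frac{-1}{y^2-\frac14}.\tag{12}$$

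The convergence is locally uniform away from $y=\pm\frac12$.

### A. Two Jost solutions

Fix a large $y_0$, independent of $\beta$.

*The outgoing solution.* Write (4) as $F'=(\mathcal A+\mathcal V)F$. The constant matrix $\mathcal A$ has eigenvalues $\pm i\xi,\pm\kappa$. By (2), $|\mathcal V|\lesssim(\operatorname{Re}x)^{-2}$ for $\operatorname{Re}x\ge y_0$. Set $F_+=e^{i\xi x}Y$, where

$$Y(x)=e_+-\int_0^{\infty e^{i\pi/4}}e^{(i\xi-\mathcal A)z}\,\mathcal V(x+z)Y(x+z)\,dz,\qquad e_+=(1+E_+,-i\xi,0,0)^T.$$

The matrix exponential is uniformly bounded on this ray, so the equation is a contraction. Its solution is holomorphic, has period $i\pi/\beta$, and equals $e_++O(1/\operatorname{Re}x)$.

*The decaying solution.* The operator $H$ is reflectionless, as in the Dashen–Hasslacher–Neveu construction [13]. Indeed, the last two identities in (3) give

$$H\big(\partial-T+\tfrac12S\sigma_1\big)=\big(\partial-T+\tfrac12S\sigma_1\big)H^0.$$

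Consequently $H\psi=E_-\psi$ for

$$\psi=e^{-\kappa x}\Big((\kappa+T)\nu-\tfrac12S,\ \ \kappa+T-\tfrac12S\nu\Big)^T,\qquad \nu=\frac{1+E_-}{\kappa}=O(\beta).$$

We work on the half-plane $\operatorname{Re}x\ge1/\beta$ together with the half-line $i\pi/2\beta+[y_0,\infty)$. Define

$$w=\frac{\beta}{\sinh(\beta\operatorname{Re}x)},\qquad t=\beta\coth(\beta\operatorname{Re}x),\qquad m=|e^{-\kappa x}|\,t.$$

On this set, (2) gives $|u|\lesssim w$, $|v|\lesssim wt$ and $\operatorname{Re}T\asymp|T|\asymp t$. Hence

$$|\psi_2|\asymp m,\qquad|\psi_1|\lesssim tm,\qquad|\phi^T\psi|\lesssim wtm.$$

Along horizontal rays, $me^{\operatorname{Im}\xi\operatorname{Re}x}$ decreases. Moreover,

$$w\le\min(t,1/y_0),\qquad\int_x^\infty w^2t=\tfrac12w^2,\qquad\int_x^\infty w^2\le w.$$

Variation of constants turns (4) into the following system, integrated horizontally:

$$\begin{gathered}K=-\int_x^\infty(\phi^T\psi)\,r,\qquad \alpha=1-\int_x^\infty\Big[\frac{(M-E_-)K}{\psi_2^2}+\frac{ur}{\psi_2}\Big],\qquad g=\alpha\psi-\Big(\frac K{\psi_2},0\Big)^T,\\ f=\int_x^\infty e^{J(\sigma_3-E_+)(x-x')}J(S\sigma_3f+\phi r)\,dx',\qquad r=\phi^T(f+g).\end{gathered}\tag{13}$$

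Suppose $|r|\le wtm$. The equation for $f$ is a contraction in the norm $\sup|f|/(w^2m)$, and the bounds above give

$$|K|\lesssim w^2tm^2,\qquad|\alpha-1|\lesssim w^2,\qquad|f|\lesssim w^2m.\tag{14}$$

It follows that $|\phi^T(f+g)-\phi^T\psi|\lesssim w\cdot wtm$. So (13) is a contraction in the norm $\sup|r|/(wtm)$. Its solution $F_-$ is holomorphic and satisfies (14). By uniqueness, $e^{\kappa x}F_-$ has period $i\pi/\beta$.

*The inner limit.* Define

$$Z_+^\beta(y)=e^{\pi\xi/2\beta}F_+\Big(\frac{i\pi}{2\beta}+y\Big),\qquad Z_-^\beta(y)=e^{i\pi\kappa/2\beta}F_-\Big(\frac{i\pi}{2\beta}+y\Big).$$

In both integral equations the normalized integrands are uniformly $O((\operatorname{Re}y)^{-2})$. Dominated convergence in the Neumann series shows that $Z^\beta_\pm\to Z_\pm$ on $[y_0,\infty)$, where $Z_\pm$ are nonzero solutions of the inner problem. By continuous dependence, the convergence extends to the arc $|y|=y_0$, $|\arg y|\le\pi/2$.

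The normalized limit of $\psi$ is $i\sigma_1\phi$, with $\phi$ as in (12). For the inner problem, (13) is a contraction on the whole set $\operatorname{Re}y\ge0$, $|y|\ge y_0$, with $w=t=m=1/|y|$. This is because $|y+z|\ge\max\{|y|,(|y|+z)/\sqrt2\}$ there for $z\ge0$. On that set $Z_-=(f,g)$ satisfies

$$f=O(|y|^{-3}),\qquad g=i\sigma_1\phi+\big(O(|y|^{-4}),\,O(|y|^{-3})\big)^T.\tag{15}$$

### B. The Stokes constant does not vanish

**Lemma 5.** $Z_-(-iy_0)\ne\Sigma Z_-(iy_0)$.

*Proof.* Suppose equality holds. The function $\Sigma Z_-(-y)$ also solves the inner problem, so it agrees with $Z_-$ on both imaginary half-axes. The two functions therefore join into a single-valued solution on $|y|>y_0$, with $Z(y)=\Sigma Z(-y)$.

Write its components as $f=i(va,ub)^T$ and $g=i(vc,ud)^T$. The functions $a,b,c,d$ are even in $y$ and, by (15), bounded. They are thus convergent power series in $S$, with $a_0=b_0=0$ and $c_0=d_0=1$. We show that the series for $a$ diverges.

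For (12) we have

$$u'=(S-2)v,\quad v'=Su,\quad S'=-4uv,\quad 4u^2=S(4-S),\quad 4v^2=-S^2.$$

Put $\theta=S\,d/dS$, $p=c+d$ and $\tau=S(a+b+p)/4$. The inner problem becomes

$$\begin{aligned}(4-S)(\theta b+\tau)+(2-S)b+(2+S)a&=0,& S(\theta a+a-\tau)+(4-S)b&=0,\\ (4-S)(\theta d+\tau)+(2-S)(d-c)&=0,& \theta c+c-\tau-d&=0.\end{aligned}$$

Equating coefficients of $S^n$ gives, for $n\ge1$,

$$\begin{aligned}4\tau_n&=a_{n-1}+b_{n-1}+p_{n-1},\\ 4b_n&=-na_{n-1}+b_{n-1}+\tau_{n-1},\\ 2a_n&=\big(n^2+\tfrac n2-2\big)a_{n-1}-\tfrac32b_{n-1}-\big(n-\tfrac12\big)\tau_{n-1}-p_{n-1},\\ 2n(2n+3)c_n&=(n^2-1)c_{n-1}-(n-1)\tau_{n-1}+(4n-2)\tau_n,\\ p_n&=(n+2)c_n-\tau_n.\end{aligned}$$

The first values are:

| $n$ | $a_n$ | $b_n$ | $c_n$ | $p_n$ | $\tau_n$ |
|---|---|---|---|---|---|
| 0 | $0$ | $0$ | $1$ | $2$ | $0$ |
| 1 | $-1$ | $0$ | $1/10$ | $-1/5$ | $1/2$ |
| 2 | $-71/40$ | $5/8$ | $-1/14$ | $1/70$ | $-3/10$ |

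We claim that $|b_n|,|c_n|,|p_n|,|\tau_n|\le|a_n|/2$ for all $n\ge2$. This holds for $n=2$. Assume it for $n-1$, where $n\ge3$, and put $A=|a_{n-1}|$. The recurrences give

$$|a_n|\ge\tfrac12(n^2-3)A\ge nA,\qquad |\tau_n|\le\tfrac12A,\qquad |b_n|\le\tfrac{n+1}4A,$$

$$|c_n|\le\frac{n^2+5n-4}{4n(2n+3)}A\le\tfrac15A,\qquad |p_n|\le\tfrac{2n+9}{10}A.$$

Each of the last four bounds is at most $nA/2\le|a_n|/2$, which proves the claim. Thus $|a_n|\ge n!\,|a_2|/2$, contradicting convergence. ∎

### C. Proof of Theorem 2

Since $g\in L^2$ and $f$ is outgoing, Levinson's theorem gives

$$F=\gamma_-F_-+\gamma_+F_+.$$

Evaluate this at $x=1/\beta$. There both $u$ and $\psi_2$ equal $\beta(\operatorname{sech}1+o(1))$. By (10) and (14), the $f$-components give $\gamma_+=O(\beta^3)(1+|\gamma_-|)$. The second component of $g$ then gives $\gamma_-\to1$.

The symmetry (11) extends to the strip. Apply it at $x=i\pi/2\beta-iy_0$, and use the periodicity of the Jost solutions:

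$$\gamma_-\Big[e^{-\frac{i\pi\kappa}{2\beta}}Z^\beta_-(-iy_0)+e^{\frac{i\pi\kappa}{2\beta}}\Sigma Z^\beta_-(iy_0)\Big]+\gamma_+\Big[e^{-\frac{\pi\xi}{2\beta}}Z^\beta_+(-iy_0)+e^{\frac{\pi\xi}{2\beta}}\Sigma Z^\beta_+(iy_0)\Big]=0.$$

Since $\kappa/\beta\to1$ and $Z_+(iy_0)\ne0$, it follows that $\gamma_+e^{\pi\xi/2\beta}\to i\Theta$, where

$$Z_-(-iy_0)-\Sigma Z_-(iy_0)=\Theta\,\Sigma Z_+(iy_0).$$

The constant $\Theta$ depends only on the inner problem, and it is nonzero by Lemma 5.

For real $x$, equation (4) implies the flux identity

$$\frac d{dx}\operatorname{Im}(\bar f_1f_2+\bar g_1g_2)=\operatorname{Im}\omega_0\,(|f|^2-|g|^2).$$

Integrate it over $[0,\beta^{-3}]$. The flux vanishes at $0$ by (11). By (10), the right side integrates to $-(1+o(1))\beta\operatorname{Im}\omega_0$.

At $x=\beta^{-3}$ we have $|e^{i\xi x}|\to1$, while $F_-=O(e^{-1/(2\beta^2)})$ is negligible compared with $\gamma_+$. The flux there is $-(8\sqrt2+o(1))|\gamma_+|^2$. Therefore

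$$\operatorname{Im}\omega_0=\frac{8\sqrt2\,|\Theta|^2+o(1)}{\beta}\,e^{-2\sqrt2\pi/\beta}>0.$$

By Proposition 4, $\omega_0$ is an eigenfrequency. This proves (5) with $C_*=8\sqrt2|\Theta|^2$. The statement about the lattice follows from Theorem 1. ∎

## VI. Results at Finite Coupling

*Proof of Theorem 3.* Choose $h_1$ with $1/(2\epsilon_1)<h_1<1/\sqrt8$, and fix $\Lambda$ close to 1. By Propositions 3 and 4, each family exists for $h\le h_1$. Along it, $\operatorname{Im}\omega_h$ is a nonnegative real-analytic function of $\epsilon$ on a neighborhood of $[\epsilon_1,\infty)$.

For small $h$, Theorem 2 provides a lattice eigenfrequency in the upper half of $\Delta$, and it must equal $\omega_h$. So $\operatorname{Im}\omega_h>0$ for all large $\epsilon$. By analyticity it has only finitely many zeros in $[\epsilon_1,\infty)$. At every other coupling, $\omega_h$ is an unstable eigenfrequency with nonzero real part.

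Now fix $\epsilon<\sqrt2$. The spectrum of $H^0$ lies in $|E|\le\sqrt{1+4\epsilon^2}<3$. Hence $R(\Lambda+\omega)$ is $O(\beta^2)$ near $\omega=2\Lambda$ and is self-adjoint for real $\omega$. The closed-channel analysis of Section IV holds for any bounded range of $h$. So (9) still applies, now with $G$ real on the real axis, and its unique fixed point in $\Delta$ is real. ∎

## VII. Conclusions and Future Challenges

Of the two scenarios proposed in [1], the asymptotic one is correct. The limiting growth rate of mode B is positive throughout an interval $(\Lambda_*,1)$ and obeys (5). Near $\Lambda=1$, the instability also occupies every range $\epsilon\ge\epsilon_1>\sqrt2$, apart from finitely many couplings for each $\Lambda$.

By [5], the continuum linearization has no non-real eigenfrequency when $\Lambda$ is close to 1. The lattice waves therefore converge to spectrally stable solitary waves while remaining unstable at a rate that does not tend to zero. The responsible mode belongs to the edge of the Brillouin zone, and refining the grid does not remove it.

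Several questions remain open. Our instability proof covers the cubic model for $\Lambda$ close to 1 and gives no explicit value of $\Lambda_*$. The computations of [1] suggest that the doubler problem is unstable for all $0<\Lambda<1$, and by Theorem 1 this is now a question about an explicit ordinary differential equation. We have not excluded the exceptional couplings in Theorem 3. Finally, the connection of the two families to the three- and two-site excitations at $\epsilon=0$ still rests on the numerical continuation in [1]; none of our proofs uses it.
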